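\documentclass{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill \rule{2.3mm}{2.3mm}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cR}{{\cal R}}
\newcommand{\x}{x/\varepsilon}
\newcommand{\uu}{\bar u_\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Quasilinear periodic homogenization with localized defects:\\ Validity up to the first instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet problem for quasilinear systems
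$$
\nabla\cdot\Big(a(\x,\nabla u)+b(\x,\nabla u)+c(x,u)\Big)=d(x,u)
$$
in any dimension, where $a$ is periodic in its first argument and $b$ is a localized defect. The data are smooth, but no monotonicity, convexity, growth or smallness is assumed. Consider a non-degenerate homogenized solution with stable cell solutions, which admits a non-degenerate defect corrector and a non-degenerate boundary layer. We show that it is approximated by a locally unique, uniformly Lipschitz solution $u_\ve$, with the optimal error $O(\ve)$ in the maximum norm.

For hyperelastic composites we obtain an equivalence. The equilibrium branch which starts at the stress-free state is continuous and stable, uniformly in $\ve$, exactly as long as four $\ve$-free problems have continuous and stable branches: the cell problem, the homogenized problem, the defect problem and the boundary layer problem. On this whole range of loads, one-cell homogenization is valid with error $O(\ve)$.

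Finally, we construct a strongly elliptic system in which a single defect of size $\ve$ moves every solution a fixed distance away from a stable homogenized solution.
\end{abstract}

\section{Introduction}

The subject of this paper is the boundary value problem
\begin{equation}\label{BVP}
\left.
\begin{array}{l}
\nabla\cdot\Big(a(\x,\nabla u(x))+b(\x,\nabla u(x))+c(x,u(x))\Big)=d(x,u(x)) \mbox{ in }\Omega,\\
u=g \mbox{ on }\partial\Omega
\end{array}
\right\}
\end{equation}
with a small parameter $\ve>0$. The unknown $u$ takes values in $\R^n$, its gradient takes values in $\M:=\R^{n\times N}$, and the divergence acts on rows. Recke \cite{III} treated fluxes $a$ and $b$ which are linear in $\nabla u$, for $N=2$ or $n=1$. He showed that non-degenerate homogenized solutions persist and that the defect is negligible. We ask what remains of this if the fluxes are nonlinear and non-monotone in $\nabla u$, as they are in finite elasticity. With $\T:=\R^N/\Z^N$, our standing assumptions are
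\begin{eqnarray}
\label{Omass}
&&\Omega\subset\R^N \mbox{ is a bounded $C^\infty$-domain, } N\ge 2,\ 0\in\Omega,\\
\label{aass}
&&a\in C^\infty(\T\times\M;\M),\ b\in C^\infty(\R^N\times\M;\M),\ b(y,\cdot)=0 \mbox{ for large } |y|,\\
\label{cass}
&&c\in C^\infty(\overline\Omega\times\R^n;\M),\ d\in C^\infty(\overline\Omega\times\R^n;\R^n),\ g\in C^\infty(\overline\Omega;\R^n).
\end{eqnarray}
Weak solutions to \eqref{BVP} are understood to belong to $W^{1,\infty}(\Omega;\R^n)$.

Let $\cA$ be a bounded field of linear maps $\M\to\M$ on an open set $H\subseteq\R^N$. We call $\cA$ {\it elliptic} if there is $\rho>0$ with $\cA(y)\xi:\xi\ge\rho|\xi|^2$ for almost all $y$ and all $\xi$ of rank one. We call it {\it stable} on $H$ if there is $\rho>0$ with
\begin{equation}\label{stable}
\int_H\cA\nabla\vp:\nabla\vp\,dy\ge\rho\int_H|\nabla\vp|^2dy \quad\mbox{for all }\vp\in C_c^\infty(H;\R^n).
\end{equation}
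Stable fields are elliptic. Now let $H$ be $\R^N$ or a half-space. We call $\cA$ {\it non-degenerate} if it is elliptic and has the following Liouville property: every solution to $\nabla\cdot(\cA\nabla\vp)=0$ in $H$, $\vp=0$ on $\partial H$, which is $O(|y|^\alpha)$ at infinity for some $\alpha<1$, is constant.

The cell problem may have many solutions. We therefore write the homogenized problem as a system for a pair of smooth functions $u_0:\overline\Omega\to\R^n$ and $v:\overline\Omega\times\T\to\R^n$:
\begin{equation}\label{hom}
\left.
\begin{array}{l}
\displaystyle\nabla_y\cdot a(y,G(x,y))=0,\quad \int_\T v(x,y)dy=0,\quad\mbox{where } G(x,y):=\nabla u_0(x)+\nabla_yv(x,y),\\[2mm]
\displaystyle\nabla\cdot\Big(\int_\T a(y,G(x,y))dy+c(x,u_0)\Big)=d(x,u_0)\mbox{ in }\Omega,\quad u_0=g\mbox{ on }\partial\Omega.
\end{array}
\right\}
\end{equation}
Put $A(x,y):=\partial_\xi a(y,G(x,y))$. If $A(x,\cdot)$ is stable on $\R^N$, then the linear cell problems $\nabla_y\cdot(A(x,y)(\xi+\nabla_y\vp_\xi))=0$ on $\T$ are uniquely solvable up to constants, and the tensor $\hat A(x)\xi:=\int_\T A(x,y)(\xi+\nabla_y\vp_\xi)dy$ is elliptic (cf. \cite{GMT} and Subsection \ref{corr}). We call $(u_0,v)$ {\it regular} if $A(x,\cdot)$ is stable on $\R^N$ for all $x\in\overline\Omega$ and if the linearized homogenized problem
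\begin{equation}\label{linhom}
\nabla\cdot\big(\hat A(x)\nabla\vp+\partial_uc(x,u_0)\vp\big)=\partial_ud(x,u_0)\vp\mbox{ in }\Omega,\quad\vp=0\mbox{ on }\partial\Omega
\end{equation}
has only the zero solution.

Near the defect and near the boundary, the gradient of a solution to \eqref{BVP} differs from $G(x,\x)$ by an amount of order one, in general. This leads to two more nonlinear problems. A {\it defect corrector} is a smooth solution $w_0$ to
\begin{equation}\label{defect}
\nabla\cdot(a+b)(y,G(0,y)+\nabla w_0(y))=0\mbox{ in }\R^N,\qquad \sum_{j=1}^3|\nabla^jw_0(y)|\le C(1+|y|)^{-\kappa},
\end{equation}
with some $C>0$ and $\kappa\in(0,1)$. For $x\in\partial\Omega$ let $\nu(x)$ be the inner unit normal and $H_x:=\{y:\,y\cdot\nu(x)>0\}$. A {\it boundary layer} is a continuous function $\om:\partial\Omega\times\T\times[0,\infty)\to\R^n$ such that the functions
$$
w_{x,z}(h+\tau\nu(x)):=\om(x,z+h,\tau),\qquad h\perp\nu(x),\ \tau\ge0,
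$$
are smooth solutions to
\begin{equation}\label{layer}
\left.
\begin{array}{l}
\nabla\cdot a(z+y,G(x,z+y)+\nabla w_{x,z}(y))=0\mbox{ in }H_x,\quad w_{x,z}(y)=-v(x,z+y)\mbox{ on }\partial H_x,\\[1mm]
\sum_{j=1}^3|\nabla^jw_{x,z}(y)|\le C(1+y\cdot\nu(x))^{-\kappa},
\end{array}
\right\}
\end{equation}
with $C>0$ and $\kappa\in(0,1)$ independent of $(x,z)$. We call $w_0$ non-degenerate or stable if the field $\partial_\xi(a+b)(y,G(0,y)+\nabla w_0(y))$ is so on $\R^N$. We call $\om$ non-degenerate or stable if all fields $\partial_\xi a(z+y,G(x,z+y)+\nabla w_{x,z}(y))$ are so on $H_x$, in the stable case with a common $\rho$. For regular $(u_0,v)$, stability implies non-degeneracy in both cases (Lemma \ref{Liou}).

Finally, we write
$$
s(x):=\dist(x,\partial\Omega),\qquad S:=\partial\Omega\cup\{0\},\qquad D(x):=\ve+\dist(x,S).
$$
In a fixed thin collar of $\partial\Omega$ let $\pi(x)$ be the nearest boundary point. The expected gradient is
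$$
G_\ve(x):=G(x,\x)+\nabla w_0(\x)+\nabla w_{\pi(x),\pi(x)/\ve}\big((x-\pi(x))/\ve\big),
$$
where the last term is omitted outside the collar.

\begin{theorem}\label{main1}
Suppose \eqref{Omass}--\eqref{cass}. Let $(u_0,v)$ be a regular solution to \eqref{hom} which admits a non-degenerate defect corrector and a non-degenerate boundary layer.

(i) There are $\ve_0>0$ and $\delta>0$ such that for $\ve\in(0,\ve_0]$ problem \eqref{BVP} has exactly one weak solution $u=u_\ve$ with $\|\nabla u-G_\ve\|_\infty\le\delta$. It satisfies $\|\nabla u_\ve-G_\ve\|_\infty\to0$ for $\ve\to0$.

(ii) For every $\gamma\in(0,1)$ there is $C>0$ such that, for small $\ve$,
$$
\|u_\ve-u_0\|_\infty\le C\ve\quad\mbox{and}\quad|\nabla u_\ve(x)-G(x,\x)|\le C\big(\ve/D(x)\big)^\gamma\mbox{ for all }x\in\Omega.
$$
\end{theorem}

The rate $O(\ve)$ is optimal whenever $v\ne0$. Indeed, by the second estimate $u_\ve-u_0$ then oscillates with an amplitude of order $\ve$ in some period cells.

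Our second result shows that in elasticity the hypotheses of Theorem \ref{main1}, in their stable form, are also necessary. Let the data depend smoothly on a load parameter $t\ge0$, with the supports of the defects in a fixed ball. Suppose that
\begin{equation}\label{hyper}
a^t=\partial_\xi W^t,\quad b^t=\partial_\xi V^t,\quad c=0,\quad d^t=d^t(x),\qquad a^0(\cdot,0)=b^0(\cdot,0)=0,\quad d^0=g^0=0,
\end{equation}
with scalar energy densities $W^t$ and $V^t$. We also exclude that $\partial\Omega$ contains an open piece of a cone with vertex $0$:
\begin{equation}\label{cone}
x\cdot\nu(x)\ne0\mbox{ on a dense subset of }\partial\Omega.
\end{equation}
For $T\ge0$ consider the following two statements.
\begin{itemize}
\item[(A)] For all small $\ve$ and all $t\in[0,T]$ there are weak solutions $u_\ve^t$ to \eqref{BVP}, with $u^0_\ve=0$. The maps $t\mapsto\nabla u^t_\ve\in L^\infty(\Omega;\M)$ are equicontinuous, and $\partial_\xi(a^t+b^t)(\x,\nabla u^t_\ve)$ is stable on $\Omega$ with a constant independent of $\ve$ and $t$.
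\item[(B)] For all $t\in[0,T]$ there are a solution $(u_0^t,v^t)$ to \eqref{hom}, a defect corrector $w_0^t$ and a boundary layer $\om^t$, all vanishing for $t=0$. The fields $G^t$, $\nabla w_0^t$ and $\nabla w^t_{x,z}$ are continuous in $t$, uniformly in the other variables. Every $A^t(x,\cdot)$ is stable on $\R^N$, $\hat A^t$ is stable on $\Omega$, and $w_0^t$ and $\om^t$ are stable.
\end{itemize}
Statement (A) does not mention homogenization, and statement (B) does not mention $\ve$.

\begin{theorem}\label{main2}
Suppose \eqref{Omass}--\eqref{cass}, \eqref{hyper} and \eqref{cone}.

(i) Statements (A) and (B) are equivalent. If they hold, then for each $t\in[0,T]$ the solutions $u^t_\ve$ satisfy the assertions of Theorem \ref{main1}. In particular, $\|u_\ve^t-u_0^t\|_\infty=O(\ve)$.

(ii) If (A) holds for $T=0$, then the set of all $T$ for which (A) and (B) hold is an interval $[0,t_*)$ with $0<t_*\le\infty$.
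\end{theorem}

Thus $t_*$ is the first load at which one of the four $\ve$-free branches loses stability or cannot be continued. Our last result shows that, unlike in \cite{III}, a hypothesis on the defect is indispensable.

\begin{theorem}\label{main3}
Let $\Omega$ be the unit disc in $\R^2$, $n=3$, $c=0$, $g=0$, $d=(0,0,-1)$ and $u_0(x)=(0,0,(1-|x|^2)/4)$. There are $a$ and $b$ with \eqref{aass} and with the following properties.

(i) $\partial_\xi a$ is bounded and elliptic, uniformly on $\T\times\M$, and $b$ does not depend on $\xi$. Moreover, $a(y,\xi)=\xi$ in a neighborhood of the range of $\nabla u_0$. Hence $(u_0,0)$ is a regular solution to \eqref{hom}, $\om=0$ is a stable boundary layer, and without the defect $u_0$ solves \eqref{BVP} for every $\ve$.

(ii) With the defect, \eqref{BVP} has weak solutions for every $\ve$, and they are bounded in $W^{1,2}$ uniformly in $\ve$. But there is $\delta>0$ such that for small $\ve$ all of them satisfy $\|u-u_0\|_{L^1}\ge\delta$.
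\end{theorem}

\begin{remark}\rm
Let $n=N$, and let $W^0(y,\xi)$ and $(W^0+V^0)(y,\xi)$ vanish at $\xi=0$ and dominate a positive multiple of $\dist^2(I+\xi,SO(N))$ nearby. Then (A) holds for $T=0$ by Korn's inequality, so $t_*>0$. Large strains are covered as well. For example, load a homogeneous body along any smooth stable branch for $t\le1$, and switch on the microstructure and the defect for $t>1$. Then $t_*>1$.

If the energies are defined only for $\det(I+\xi)>0$, require in (A) and (B) that all gradients stay in a compact subset of this set. The theorems remain true, because the gradients in (B) are limits of those in (A), and those in (A) are uniformly close to those in (B).
\end{remark}

\begin{remark}\rm
Existence and local uniqueness near a non-degenerate homogenized solution were proved by Nefedov and Recke for quasilinear ODE systems \cite{I}, and for semilinear elliptic PDEs in \cite{II,III,ReckeH}. The rates in \cite{III} are $O(\ve^\la)$ with $\la<1/N$ at best. These PDE results allow measurable coefficients and Lipschitz domains, so Theorem \ref{main1} does not contain them. We need bounded gradients, and we treat only smooth data and Dirichlet conditions. For linear systems the rate $O(\ve)$ is due to Avellaneda and Lin \cite{AL}. For monotone systems see \cite{FN} and the references there.
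\end{remark}

\begin{remark}\rm
In finite elasticity one cell does not determine the $\Gamma$-limit in general \cite{Mu}. Geymonat, M\"uller and Triantafyllidis \cite{GMT} studied the stability of $A(x,\cdot)$ in an infinite composite by means of Bloch waves and related it to the ellipticity of $\hat A(x)$. The results closest to Theorem \ref{main2} are due to Neukamm and Sch\"affner. For small loads they justified the one-cell formula with an error $O(\sqrt\ve)$ in $L^2$ and, with corrector, in $W^{1,2}$ \cite{NS1}, and they proved uniform Lipschitz estimates \cite{NS2}. Theorem \ref{main2} removes the smallness, gives the optimal rate, and identifies the exact range of validity in a bounded body. It concerns equilibria, which need not be global minimizers.
\end{remark}

\begin{remark}\rm
Linear defect correctors were introduced by Blanc, Le Bris and Lions, see \cite{BLL,BJL}. Localized defects change neither H-limits nor $\Gamma$-limits \cite{BDL}, but they can change the limit of Hamilton--Jacobi equations \cite{ALB}. We do not know an earlier example like Theorem \ref{main3} for strongly elliptic systems in divergence form. Our example is not variational.
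\end{remark}

\begin{remark}\rm
Several ideas are borrowed. The scheme of approximate solutions, uniform linear estimate and contraction is that of \cite{Magnus,III}. Proving linear estimates by compactness and rescaling goes back to \cite{AL,Simon}. Boundary layers are lifted to the torus as in \cite{GVM}. Lemma \ref{split} is a relative of the completeness theorem of Allaire and Conca \cite{AC} for Bloch and boundary layer spectra. For atomistic lattices, stability and the inverse function theorem were used to justify the Cauchy--Born rule in \cite{EM,OT} and to study defects in \cite{EOS}.
\end{remark}

The plan of the paper is the following. A flux which is nonlinear in $\nabla u$ forces us to control $\|\nabla u\|_\infty$, but the inverse linearized operators are not uniformly bounded in this norm. In Section \ref{secift} we find weighted Morrey norms which dominate it and in which the inverses are uniformly bounded. No pointwise coercivity is needed for that. Sections \ref{sec1i} and \ref{sec1ii} contain the proof of Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{sec2} and \ref{sec3}.

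Constants $C$ never depend on $\ve$. We use freely G\aa rding's inequality and the local Schauder and $W^{1,q}$ theory, $1<q<\infty$, for elliptic systems with Dirichlet conditions \cite{GM,Morrey}.

\section{A result of implicit function theorem type}\label{secift}

In this section $(u_0,v)$ is a regular solution to \eqref{hom}. Let $Kh$ be the gradient of the Newtonian potential of $1_\Omega h$, normalized by $\nabla\cdot Kh=h$ in $\Omega$. With
$$
E(u):=c(\cdot,u)-Kd(\cdot,u),\qquad F_\ve(u):=(a+b)(\cdot/\ve,\nabla u)+E(u)
$$
the differential equation in \eqref{BVP} reads $\nabla\cdot F_\ve(u)=0$.

\subsection{Correctors and a Liouville property}\label{corr}

We recall a standard device (cf. \cite{Shen}). Let $p(x,y)$ be smooth, and let it be periodic, of mean zero and divergence free in $y$. Then $p_i=\sum_j\partial_{y_j}h_{ij}$ with smooth periodic $h_{ij}=-h_{ji}$, and the field $p_i(x,\x)+\ve\sum_j(\partial_{x_j}h_{ij})(x,\x)$ is divergence free. We apply this to $a(y,G(x,y))$ minus its mean. By \eqref{hom} we get a smooth periodic field $p_1$ such that
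\begin{equation}\label{P}
P_\ve:=a(\x,G(x,\x))+E(u_0)+\ve p_1(x,\x)\quad\mbox{satisfies}\quad\nabla\cdot P_\ve=0.
\end{equation}

Cutting off a periodic function on large cubes shows that \eqref{stable} for $A(x,\cdot)$ also holds on $\T$. Hence the linear cell problems for $A$ and for its transpose are uniquely solvable up to constants. Let $\chi(x,y)\xi$ be the mean zero correctors of the transpose. For smooth $\psi$ put $\psi_\ve:=\psi+\ve\chi(x,\x)\nabla\psi$. The same device gives
\begin{equation}\label{osc}
\Big|\int_\Omega\Big(A(x,\x)\nabla\vp:\nabla\psi_\ve-\hat A\nabla\vp:\nabla\psi\Big)dx\Big|\le C\ve\int_\Omega|\nabla\vp|\big(|\nabla\psi|+|\nabla^2\psi|\big)dx,
\end{equation}
provided that $\vp\in W_0^{1,2}$ or that $\psi$ has compact support. If we freeze the first argument of $A$ and take $\vp=\psi_\ve$, we see that each constant tensor $\hat A(x)$ is stable on $\R^N$, hence elliptic.

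After rescaling, \eqref{osc} yields the usual {\it homogenization limit}, which we use in the following form. Let $\nabla\cdot(\cA_l\nabla\Phi_l+f_l)=0$ on an open set, with $\Phi_l\rightharpoonup\Phi$ in $W^{1,2}_{\rm loc}$ and $f_l\to f$ in $L^2_{\rm loc}$. Let the $\cA_l$ be uniformly bounded, and let $\cA_l(y)-A(x_l+r_ly,z_l+y/\tau_l)\to0$ almost everywhere, where $x_l\to x_*$, $r_l\to r_*\ge0$ and $\tau_l\to0$. Then $\nabla\cdot(\hat A(x_*+r_*y)\nabla\Phi+f)=0$.

Constant elliptic tensors have the Liouville property in $\R^N$ and in half-spaces, also when the growth is measured in the quadratic mean. This follows from the interior and boundary gradient estimates by scaling.

\begin{lemma}\label{Liou}
Let $H$ be $\R^N$ or a half-space with $0\in\partial H$, and let $\cA$ be stable on $H$. Suppose that, for some $x_*$ and $z$, we have $\cA(y)-A(x_*,z+y)\to0$ for $|y|\to\infty$ or $\dist(y,\partial H)\to\infty$, respectively. Let $\nabla\cdot(\cA\nabla\vp)=0$ in $H$, $\vp=0$ on $\partial H$, and suppose that for some $\beta>0$
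$$
e(R):=\Big(R^{-N}\int_{H\cap B(0,R)}|\nabla\vp|^2dy\Big)^{1/2}=O(R^{-2\beta})\quad\mbox{for }R\to\infty.
$$
Then $\vp$ is constant. In particular, $\cA$ is non-degenerate.
\end{lemma}
{\bf Proof } Stability yields Caccioppoli's inequality, so the last assertion follows from the first. Suppose that $\vp$ is not constant. Since $R^\beta e(R)\to0$, there are $R_l\to\infty$ with $e(R_l)>0$ and $R^\beta e(R)\le R_l^\beta e(R_l)$ for all $R\ge R_l$. Put
$$
\Phi_l:=\frac{\vp(R_l\,\cdot)-m_l}{R_le(R_l)},
$$
where $m_l$ is the mean of $\vp$ over $B(0,R_l)$ if $H=\R^N$, and $m_l=0$ otherwise. A subsequence converges weakly in $W^{1,2}$ and strongly in $L^2$ on bounded subsets of $H$. The limit solves the system with the constant tensor $\hat A(x_*)$ and grows at most like $R^{1-\beta}$ in the quadratic mean. So it is zero. Caccioppoli's inequality now contradicts $\int_{H\cap B(0,1)}|\nabla\Phi_l|^2dy=1$. \qed

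\subsection{Weighted Morrey norms}

Fix exponents $0<\gamma<\mu<1$. A pair $(x,r)$ is called {\it admissible} if $x\in\overline\Omega$ and $\ve/8\le r\le D(x)/8$. We write
$$
\langle f\rangle_{x,r}:=\Big(r^{-N}\int_{\Omega\cap B(x,r)}|f|^2\Big)^{1/2},\qquad
|f|_x:=\sup_{x'}|f(x')|+\ve^{1/2}\sup_{x'\ne x''}\frac{|f(x')-f(x'')|}{|x'-x''|^{1/2}},
$$
where $x'$ and $x''$ run through $\Omega\cap B(x,\ve)$. Our two norms are
$$
[f]:=\sup_{(x,r)\ {\rm admissible}}\Big(\frac r\ve\Big)^{\mu-\gamma}\Big(\frac{D(x)}\ve\Big)^\gamma\langle f\rangle_{x,r},\qquad
\|f\|:=[f]+\sup_{x\in\overline\Omega}\Big(\frac{D(x)}\ve\Big)^\gamma|f|_x.
$$
For fixed $\ve$ they are equivalent to the norms of $L^2$ and $C^{0,1/2}$. The definitions give
\begin{equation}\label{elem}
[f]\le C\sup_x\,(D(x)/\ve)^\mu\langle f\rangle_{x,\ve},\qquad
\sup_x|f|_x\le\|f\|\le C\sup_x\,(D(x)/\ve)^\mu|f|_x,
\end{equation}
as well as $[f_1f_2]\le\|f_1\|_\infty[f_2]$ and $\|f_1f_2\|\le\sup_x|f_1|_x\,\|f_2\|$.

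Let $\vp\in W_0^{1,2}(\Omega;\R^n)$, and let $m$ be its mean over $B(0,\ve)$. Then
\begin{equation}\label{chain}
\langle\vp\rangle_{x,\ve}\le C\ve^\mu(\ve+s(x))^{1-\mu}[\nabla\vp],\qquad
\langle\vp-m\rangle_{x,\ve}\le C\ve^\mu(\ve+|x|)^{1-\mu}[\nabla\vp].
\end{equation}
To see this, apply Poincar\'e's inequality along a chain of admissible balls. First let the radius grow dyadically from $\ve/8$ to $D(x)/8$. Then follow a Whitney chain of balls $B(x',D(x')/8)$ to the boundary or to the origin, respectively. A ball of radius $r$ contributes at most $C\ve^\mu r^{1-\mu}[\nabla\vp]$, and each dyadic size occurs a bounded number of times. In particular,
\begin{equation}\label{sup}
\|\vp\|_\infty\le C\ve^\mu[\nabla\vp]+C\ve\|\nabla\vp\|_\infty.
\end{equation}

On $\Omega$ the operator $K$ is a convolution with an integrable kernel, and it maps $L^\infty$ into $C^{0,1/2}$. So \eqref{elem}--\eqref{sup} yield, for $u$ in a bounded subset of $W^{1,\infty}$,
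\begin{equation}\label{low}
\begin{array}{c}
\langle E'(u)\vp\rangle_{x,\ve}\le C\ve^\mu[\nabla\vp],\qquad|E'(u)\vp|_x\le C\ve^\mu\|\nabla\vp\|,\\[1mm]
{[(E'(u)-E'(u_0))\vp]}\le C\|u-u_0\|_\infty[\nabla\vp].
\end{array}
\end{equation}

\subsection{The uniform estimate}

We say that a family of functions $f_\ve$ {\it vanishes in the bulk} if
$$
\lim_{R\to\infty}\ \limsup_{\ve\to0}\ \sup\{|f_\ve(x)|:\,D(x)\ge R\ve\}=0.
$$
Consider tensor fields $A_\ve$ on $\overline\Omega$ such that
\begin{equation}\label{Aeps}
\sup_{\ve,x}|A_\ve|_x<\infty,\quad\mbox{and}\quad A_\ve-A(x,\x)\mbox{ vanishes in the bulk.}
\end{equation}
A {\it blow-up limit} of $A_\ve$ is a locally uniform limit of $A_{\ve_l}(x_l+\ve_l\,\cdot)$ with $\ve_l\to0$, $x_l\in S$ and $x_l\to x_*$. It is defined on $\R^N$ if $x_*=0$, and on $H_{x_*}$ otherwise. We write
$$
L_\ve\vp:=A_\ve\nabla\vp+E'(u_0)\vp.
$$

\begin{theorem}\label{lin}
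Suppose \eqref{Aeps}, and let all blow-up limits of $A_\ve$ be non-degenerate. Then for small $\ve$ and all $f\in L^2(\Omega;\M)$ there is exactly one $\vp\in W_0^{1,2}(\Omega;\R^n)$ with $\nabla\cdot(L_\ve\vp+f)=0$. It satisfies $[\nabla\vp]\le C[f]$. If $f\in C^{0,1/2}$, then also $\|\nabla\vp\|\le C\|f\|$.
\end{theorem}
{\bf Proof } {\it Step 1: Caccioppoli's inequality.} By compactness the fields $A(x,\cdot)$ have a common stability constant $\rho$. Freezing $x$ on the supports of a fixed fine partition of unity, we get
\begin{equation}\label{Gard}
\int_\Omega A(x,\x)\nabla\psi:\nabla\psi\,dx\ge\frac{3\rho}4\int_\Omega|\nabla\psi|^2dx-C\int_\Omega|\psi|^2dx\quad\mbox{for }\psi\in W_0^{1,2}(\Omega;\R^n).
\end{equation}
Fix a large $R$. By \eqref{Aeps}, the same inequality holds for $A_\ve$, with the constant $\rho/2$, if $\nabla\psi$ is supported in $\{D\ge R\ve\}$. On $\{D\le4R\ve\}$ the fields $A_\ve$ are uniformly elliptic for small $\ve$, since otherwise some blow-up limit would not be elliptic. There we can use G\aa rding's inequality at the scale $\ve$. In both regions the usual test function gives, for admissible $(x,r)$,
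\begin{equation}\label{Cacc}
\langle\nabla\vp\rangle_{x,r}\le Cr^{-1}\langle\vp-m\rangle_{x,2r}+C\langle f+E'(u_0)\vp\rangle_{x,2r}.
\end{equation}
Here $m=0$, or $m$ is arbitrary if $B(x,2r)\subset\Omega$.

{\it Step 2: The first estimate.} Suppose that it fails. Then there are $\ve_l\to0$ and solutions with $[\nabla\vp_l]=1$ and $[f_l]\to0$. Choose admissible $(x_l,r_l)$ with
$$
\langle\nabla\vp_l\rangle_{x_l,r_l}\ge\theta_l/2,\qquad\theta_l:=(\ve_l/r_l)^{\mu-\gamma}(\ve_l/D_l)^\gamma,\qquad D_l:=D(x_l).
$$
We pass to subsequences freely, so that $x_l\to x_*$ and all quotients below have limits in $[0,\infty]$. Put
$$
\Phi_l(y):=\frac{\vp_l(x_l+r_ly)-m_l}{r_l\theta_l}.
$$
Here $m_l=0$ if $s(x_l)/r_l$ is bounded, and $m_l$ is the mean of $\vp_l$ over $B(x_l,r_l)$ otherwise. In each of the four cases below, the definition of $[\,\cdot\,]$ and \eqref{chain} show that on the limit domain $\Phi_l$ has a local weak $W^{1,2}$-limit $\Phi$, and that the rescaled fields $f_l/\theta_l$ tend to zero in $L^2_{\rm loc}$. By \eqref{low}, the rescaled fields $E'(u_0)\vp_l/\theta_l$ are $O(r_l^{\mu-\gamma})$ in $L^2_{\rm loc}$. We claim that $\Phi=0$.

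(a) Let $D_l/r_l\to\infty$. Then $r_l\to0$, the limit domain is $\R^N$, and the quadratic mean of $\nabla\Phi$ over $B(0,R)$ is $O(R^{\gamma-\mu})$. If $r_l/\ve_l$ is bounded, the limit tensor is a translated and dilated copy of $A(x_*,\cdot)$, and Lemma \ref{Liou} applies. Otherwise the limit tensor is the constant $\hat A(x_*)$. In both cases $\Phi$ is constant with mean zero.

In the remaining cases $D_l/r_l$ is bounded, so $r_l\theta_l$ is comparable to $\ve_l^\mu r_l^{1-\mu}$.

(b) Let $r_l/\ve_l$ be bounded. Up to a translation and a dilation, $\Phi$ solves the homogeneous problem for a blow-up limit of $A_\ve$, with zero boundary values in the half-space case. By \eqref{chain} and local regularity, $\Phi(y)=O(|y|^{1-\mu})$. Non-degeneracy and the choice of $m_l$ give $\Phi=0$.

(c) Let $r_l/\ve_l\to\infty$ and $r_l\to0$. Then $\Phi$ solves the system with the tensor $\hat A(x_*)$ either in a half-space $H$ or in $\R^N$ minus a point.

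In the first case \eqref{chain} gives $|\Phi|\le C\dist(\cdot,\partial H)^{1-\mu}$, and hence $|\nabla\Phi|\le C\dist(\cdot,\partial H)^{-\mu}$. So for $1<q<1/\mu$ the function $\Phi$ is locally in $W^{1,q}$ up to the boundary, with zero trace. Therefore it is smooth up to the boundary.

In the second case $|\Phi(y)|\le C(1+|y|)^{1-\mu}$, and $|\nabla\Phi|$ blows up at most with the power $-\mu$ at the exceptional point. Since $N\ge2$, we get $\Phi\in W^{1,2}_{\rm loc}(\R^N)$, and the point is removable. In both cases the Liouville property gives $\Phi=0$.

(d) Let $r_l$ be bounded away from zero. By \eqref{chain} and Rellich's theorem, $\vp_l/\ve_l^\mu$ converges in $L^2(\Omega)$. Hence so does $E'(u_0)\vp_l/\ve_l^\mu$. The limit of $\vp_l/\ve_l^\mu$ is bounded by $Cs^{1-\mu}$ and solves the differential equation in \eqref{linhom} on $\Omega\setminus\{0\}$. As in (c), it is a smooth solution to \eqref{linhom}. So it is zero.

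In all cases $\Phi_l$ and the rescaled fields $(f_l+E'(u_0)\vp_l)/\theta_l$ tend to zero in $L^2$ on the part of $B(0,2)$ where they are defined. By \eqref{Cacc} this contradicts the choice of $(x_l,r_l)$.

{\it Step 3: Conclusion.} The fields $A_\ve$ are continuous and uniformly elliptic. Hence existence follows from Step 2 and the Fredholm alternative, and $\vp\in C^{1,1/2}(\overline\Omega)$ if $f\in C^{0,1/2}$. Schauder's estimate at the scale $\ve$ reads
\begin{equation}\label{Schauder}
|\nabla\vp|_x\le C\langle\nabla\vp\rangle_{x,4\ve}+C\sup_{|x'-x|\le4\ve}|f+E'(u_0)\vp|_{x'}.
\end{equation}
Together with Step 2 and \eqref{low} it gives $\|\nabla\vp\|\le C\|f\|+C\ve^{\mu-\gamma}\|\nabla\vp\|$. \qed

\medskip
Let ${\cal B}_r$ be the set of all $\vp\in C^{1,1/2}(\overline\Omega;\R^n)$ with $\vp=0$ on $\partial\Omega$ and $\|\nabla\vp\|\le r$, with the metric $\|\nabla\vp_1-\nabla\vp_2\|$.

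\begin{corollary}\label{ift}
Under the assumptions of Theorem \ref{lin} there is $\la>0$ such that the following holds for small $\ve$ and all $r>0$. Let $\cR:{\cal B}_r\to C^{0,1/2}(\overline\Omega;\M)$ satisfy $\|\cR(0)\|\le\la r$, and let $\cR-L_\ve$ be Lipschitz continuous with respect to $\|\cdot\|$ with constant $\la$. Then there is exactly one $\vp\in{\cal B}_r$ with $\nabla\cdot\cR(\vp)=0$, and $\la\|\nabla\vp\|\le\|\cR(0)\|$. The solutions for two such maps satisfy $\la\|\nabla\vp_1-\nabla\vp_2\|\le\|\cR_1(\vp_1)-\cR_2(\vp_1)\|$.
\end{corollary}
{\bf Proof } Let $T_\ve:f\mapsto\vp$ be the solution operator of Theorem \ref{lin}, and let $1/(2\la)$ be a bound for its norm. The equation is equivalent to $\vp=T_\ve(\cR(\vp)-L_\ve\vp)$. The right-hand side maps ${\cal B}_r$ into itself and is a contraction with constant $1/2$. \qed

\section{Proof of Theorem \ref{main1}(i)}\label{sec1i}

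In this section we take $0<\gamma<\mu<\kappa$, where $\kappa$ is a common exponent for \eqref{defect} and \eqref{layer}. From now on $\zeta$ is a smooth cut-off function with $\zeta=1$ on $[0,3]$ and $\zeta=0$ on $[4,\infty)$.

\subsection{Construction of approximate solutions}

\begin{lemma}\label{approx}
There are $\uu\in C^2(\overline\Omega;\R^n)$ with $\uu=g$ on $\partial\Omega$ and $\ve\|\nabla^2\uu\|_\infty\le C$, and fields $\bar f_\ve$ with $\nabla\cdot F_\ve(\uu)=\nabla\cdot\bar f_\ve$, such that
$$
\|\uu-u_0\|_\infty+\|\nabla\uu-G_\ve\|_\infty+\|\bar f_\ve\|\to0\quad\mbox{for }\ve\to0.
$$
\end{lemma}
{\bf Proof } Fix a large $R$, and let $\ve$ be small depending on $R$. Constants $C_R$ may depend on $R$, and constants $C$ do not.

The function $\om$ is continuous, and the third derivatives of the $w_{x,z}$ are uniformly bounded. Hence their first and second derivatives depend continuously on $(x,z)$. We mollify $\om(x,z,\tau)+v(x,z)$ in $z$, interpolate in $x$ with a sufficiently fine smooth partition of unity on $\partial\Omega$, and subtract $v$ again. This gives a $C^2$-function $\om'$ with $\om'(x,z,0)=-v(x,z)$. We can arrange that the associated functions $w'_{x,z}$ differ from $w_{x,z}$ by at most $R^{-2}$ in the $C^2$-norm on $\{0\le y\cdot\nu(x)\le4R\}$. Put
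$$
\bar u(x):=u_0(x)+\ve v(x,\x)+\ve\zeta\Big(\frac{|x|}{R\ve}\Big)w_0(\x)+\ve\zeta\Big(\frac{s(x)}{R\ve}\Big)\,\om'\Big(\pi(x),\frac{\pi(x)}\ve,\frac{s(x)}\ve\Big).
$$
Then $\bar u=g$ on $\partial\Omega$.

We have $\nabla s=\nu(\pi)$ and $\nabla\pi=I-\nu(\pi)\otimes\nu(\pi)+O(s)$. So, for $s\le4R\ve$ and up to errors $C_R\ve$, the gradient and the $\ve$-fold Hessian of $\ve\om'(\pi,\pi/\ve,s/\ve)$ equal $\nabla w'_{\pi,\pi/\ve}$ and $\nabla^2w'_{\pi,\pi/\ve}$ at the point $(x-\pi)/\ve$. Therefore
$$
\|\bar u-u_0\|_\infty\le C_R\ve,\qquad\|\nabla\bar u-G_\ve\|_\infty\le CR^{-\kappa}+C_R\ve,\qquad\ve\|\nabla^2\bar u\|_\infty\le C+C_R\ve.
$$
Here we used that $w_0$ and $w_{x,z}$ are $O(R^{1-\kappa})$ on the supports of the cut-off functions.

Let $q:=F_\ve(\bar u)-P_\ve$. By \eqref{P} we have $\nabla\cdot q=\nabla\cdot F_\ve(\bar u)$. The differential equations in \eqref{defect} and \eqref{layer} give
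$$
\ve|\nabla\cdot q|\le CR^{-2}+C_R\ve\quad\mbox{where }\dist(x,S)\le3R\ve.
$$
The decay conditions give $|q|_x\le CR^{-\kappa}+C_R\ve$ where $\dist(x,S)\ge R\ve$. Moreover, $|q|_x\le C_R\ve$ where $\dist(x,S)\ge5R\ve$. With $\tilde\zeta:=\zeta(2\dist(\cdot,S)/(R\ve))$ it follows from \eqref{elem} that
$$
\|(1-\tilde\zeta)q\|\le CR^{\mu-\kappa}+C_R\ve^{1-\mu}.
$$

It remains to treat $h:=\nabla\cdot(\tilde\zeta q)$. This function is supported within distance $\ell:=2R\ve$ of $S$, it has integral zero over $B(0,\ell)$, and $\ell\|h\|_\infty\le CR^{-\kappa}+C_R\ve$. Cover $\{s\le\ell\}$ by balls of radius $2\ell$ with centers on $\partial\Omega$ and with bounded overlap, and split $h$ accordingly. A fixed portion of each of these balls lies outside $\Omega$. On this portion extend the piece of $h$ by a constant such that its integral becomes zero.

By Bogovskii's theorem \cite[Chapter III.3]{Galdi}, an $L^{2N}$-function with integral zero on a ball is the divergence of a $W_0^{1,2N}$-field, with a scale invariant bound. We apply this on $B(0,\ell)$ and on the boundary balls, and we use Morrey's embedding. We get $h=\nabla\cdot f$ in $\Omega$, where $f$ is supported in $\{D\le C\ell\}$ and $|f|_x\le C\ell\|h\|_\infty$. Hence $\bar f:=(1-\tilde\zeta)q+f$ satisfies
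$$
\nabla\cdot\bar f=\nabla\cdot F_\ve(\bar u),\qquad\|\bar f\|\le CR^{\mu-\kappa}+C_R\ve^{1-\mu}.
$$
Finally, let $R=R(\ve)$ tend to infinity sufficiently slowly. \qed

\subsection{Existence and local uniqueness}

Put $A_\ve:=\partial_\xi(a+b)(\x,\nabla\uu)$. By Lemma \ref{approx} this family satisfies \eqref{Aeps}. Its blow-up limits are linearizations of \eqref{defect} and \eqref{layer}, because $\nabla w_{x,z}$ depends continuously on $(x,z)$. So Theorem \ref{lin} applies. Define
$$
\cR(\vp):=F_\ve(\uu+\vp)-F_\ve(\uu)+\bar f_\ve.
$$
For $\vp\in{\cal B}_r$ with $r\le1$ we have $|\partial_\xi(a+b)(\cdot/\ve,\nabla\uu+\nabla\vp)-A_\ve|_x\le Cr$. Together with \eqref{low} this shows that $\cR-L_\ve$ has the Lipschitz constant $Cr+o(1)$ on ${\cal B}_r$. Corollary \ref{ift}, with a small fixed $r$, gives a solution $u_\ve$ to \eqref{BVP} with
\begin{equation}\label{close}
\|\nabla u_\ve-\nabla\uu\|\le C\|\bar f_\ve\|\to0.
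\end{equation}
In particular, $\|\nabla u_\ve-G_\ve\|_\infty\to0$.

Let $u$ be any weak solution with $\|\nabla u-G_\ve\|_\infty\le\delta$, and put $\vp:=u-u_\ve$. For small $\ve$ we have $\|\vp\|_\infty+\|\nabla\vp\|_\infty\le C\delta$. By \eqref{low}, the field $f:=F_\ve(u)-F_\ve(u_\ve)-L_\ve\vp$ satisfies $[f]\le(C\delta+o(1))[\nabla\vp]$. Since $\nabla\cdot(L_\ve\vp+f)=0$, Theorem \ref{lin} gives $\vp=0$ if $\delta$ and $\ve$ are small. \qed

\section{Proof of Theorem \ref{main1}(ii)}\label{sec1ii}

We prove an a priori estimate which needs neither defect correctors nor boundary layers. Put
$$
U_\ve(x):=u_0(x)+\ve\big(1-\zeta(s(x)/\ve)\big)v(x,\x).
$$

\begin{lemma}\label{rate}
Let $(u_0,v)$ be regular. Let $u_\ve$ be weak solutions to \eqref{BVP} such that $\sup_{\ve,x}|\nabla u_\ve|_x<\infty$, that $\|u_\ve-u_0\|_\infty\to0$, and that $\nabla u_\ve-G(x,\x)$ vanishes in the bulk. Then, for every choice of $0<\gamma<\mu<1$ and for small $\ve$,
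$$
\|\nabla u_\ve-\nabla U_\ve\|\le C\quad\mbox{and}\quad\|u_\ve-u_0\|_\infty\le C\ve.
$$
\end{lemma}

By Lemma \ref{approx}, \eqref{close} and \eqref{sup}, the solutions of Section \ref{sec1i} satisfy these assumptions. So the lemma implies Theorem \ref{main1}(ii).

\medskip\noindent
{\bf Proof } {\it Step 1: The gradient estimate.} This time we take $A_\ve:=A(x,\x)$. Its blow-up limits are restrictions of stable periodic fields, so they are non-degenerate by Lemma \ref{Liou}. The function $\vp:=u_\ve-U_\ve$ vanishes on $\partial\Omega$ and solves $\nabla\cdot(L_\ve\vp+f)=0$ with $f:=F_\ve(u_\ve)-P_\ve-L_\ve\vp$. Taylor's formula gives
\begin{equation}\label{fest}
|f|\le C\big(|\nabla\vp|^2+1_{\{D\le C\ve\}}+\ve+\|\vp\|_\infty^2\big).
\end{equation}
Given $\eta>0$, there is $R$ such that $|\nabla\vp|\le\eta$ on $\{D\ge R\ve\}$ for small $\ve$. Hence Theorem \ref{lin}, \eqref{elem} and \eqref{sup} give
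$$
[\nabla\vp]\le C[f]\le C_R+C(\eta+\|\vp\|_\infty)[\nabla\vp].
$$
For small $\eta$ we obtain $[\nabla\vp]\le C$, and then $\|\vp\|_\infty\le C\ve^\mu$.

On $\{D\ge R\ve\}$, with $R$ large, we can also write the equation as $\nabla\cdot(\tilde A\nabla\vp+\tilde f)=0$ with
$$
\tilde A:=\int_0^1\partial_\xi a(\x,\nabla U_\ve+\tau\nabla\vp)d\tau,\qquad\tilde f:=a(\x,\nabla U_\ve)+E(u_\ve)-P_\ve.
$$
There $\tilde A$ is uniformly elliptic, $|\tilde A|_x\le C$ and $|\tilde f|_x\le C\ve^\mu$. Schauder's estimate, as in \eqref{Schauder}, gives $|\nabla\vp|_x\le C(\ve/D(x))^\gamma$ for $D(x)\ge2R\ve$. For the other $x$ this bound holds by assumption. Thus $\|\nabla\vp\|\le C$.

{\it Step 2: Duality.} We use Step 1 with $\gamma=2/3$ and $\mu=3/4$. By \eqref{fest},
\begin{equation}\label{fest2}
|\nabla\vp|\le C(\ve/D)^{2/3},\qquad|f|\le C(\ve/D)^{4/3}+C\ve.
\end{equation}
Fix $x_0\in\Omega$ with $s_0:=s(x_0)\ge4\ve$, a unit vector $e\in\R^n$ and a standard mollifier $\eta_\ve$ supported in $B(x_0,\ve)$. Since $\nabla\vp$ is bounded and $\vp$ vanishes on $\partial\Omega$, it is enough to prove that $|\int\eta_\ve\,e\cdot\vp\,dx|\le C\ve$. The adjoint problem to \eqref{linhom} is uniquely solvable. So there is a smooth $\psi$, vanishing on $\partial\Omega$, with
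$$
\int_\Omega\big(\hat A\nabla\phi+E'(u_0)\phi\big):\nabla\psi\,dx=\int_\Omega\eta_\ve\,e\cdot\phi\,dx\quad\mbox{for all }\phi\in W_0^{1,2}(\Omega;\R^n).
$$

The Green matrix $\Gamma$ of a uniquely solvable Dirichlet problem for an elliptic system with smooth coefficients in a smooth bounded domain satisfies
$$
|\nabla_x^j\nabla_{x'}^k\Gamma(x,x')|\le C|x-x'|^{2-N-j-k}\quad\mbox{for }j=1,2,\ k=0,1,
$$
and it vanishes for $x'\in\partial\Omega$ (see \cite{Sol}). Using this, and interior regularity near $x_0$, we get
$$
|\nabla\psi|+r|\nabla^2\psi|\le Ck,\qquad\mbox{where } r(x):=\ve+|x-x_0|,\quad k:=\min\{r,s_0\}\,r^{-N}.
$$
We test the equation for $\vp$ with $\Psi:=\psi+\ve(1-\zeta(s/\ve))\chi(x,\x)\nabla\psi$. We have $|\nabla\Psi|+|\nabla\psi_\ve|\le Ck$, and $\Psi=\psi_\ve$ on $\{s\ge4\ve\}$. The divergence of $E'(u_0)\vp$ is bounded. So an integration by parts shows that $\int E'(u_0)\vp:\nabla(\Psi-\psi)dx=O(\ve)$. Now \eqref{osc}, \eqref{fest2} and $\int_\Omega k\,dx\le C$ give
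$$
\Big|\int_\Omega\eta_\ve\,e\cdot\vp\,dx\Big|\le C(\ve+I_1+\ve I_2),\qquad I_1:=\int_\Omega\Big(\frac\ve D\Big)^{4/3}k\,dx,\quad I_2:=\int_\Omega\Big(\frac\ve D\Big)^{2/3}\frac kr\,dx.
$$

It remains to show that $I_1\le C\ve$ and $I_2\le C$. We may do this separately with $\ve+|x|$ and with $\ve+s$ in place of $D$.

In the first case use $k\le r^{1-N}$. By rearrangement, the resulting integrals over $\R^N$ are largest for $x_0=0$. There they are $O(\ve)$ and $O(1)$, respectively.

In the second case the ball $B(x_0,s_0/2)$ contributes at most $Cs_0(\ve/s_0)^{4/3}\le C\ve$ to $I_1$, and at most $C(\ve/s_0)^{2/3}\ln(s_0/\ve)\le C$ to $I_2$. The integral of $(\ve/(\ve+s))^{4/3}$ over $\Omega\cap B(x_0,\ell)$ is at most $C\ve\ell^{N-1}$. So a dyadic annulus around $x_0$ of radius $\ell\ge s_0/2$ contributes at most $C\ve s_0/\ell$ to $I_1$, and at most $Cs_0/\ell$ to $I_2$. Summing over the annuli finishes the proof. \qed

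\section{Proof of Theorem \ref{main2}}\label{sec2}

Now all linearized tensors are symmetric, and $E'=0$. We fix $\gamma=2/3$ and $\mu=3/4$. A solution to \eqref{hom} is called {\it stable} if all $A(x,\cdot)$ are stable on $\R^N$ and $\hat A$ is stable on $\Omega$. Stable solutions are regular.

We will often use {\it uniqueness by stability}. Suppose that the linearization at some state is stable with constant $\rho$. Then two solutions with the same data coincide if their gradients and their parameter $t$ are sufficiently close to those of this state. The required closeness depends only on $\rho$ and on bounds for the data. This follows by testing the difference of the two equations with the difference of the two solutions. It applies to \eqref{BVP}, to the cell problem and to the homogenized equation. In particular, the branch in (A) is unique.

\subsection{Splitting of the second variation}

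\begin{lemma}\label{split}
Let $(u_0,v)$ be a solution to \eqref{hom}, and let $A_\ve$ be symmetric fields with \eqref{Aeps}.

(i) If the $A_\ve$ are stable on $\Om$ with constant $\rho$ for small $\ve$, then all $A(x,\cdot)$, all blow-up limits and $\hat A$ are stable with constant $\rho$.

(ii) If $(u_0,v)$ is stable and the blow-up limits are stable with a common constant, then the $A_\ve$ are uniformly stable on $\Omega$ for small $\ve$.
\end{lemma}
{\bf Proof } Let $Q_\ve$ and $\hat Q$ be the bilinear forms of $A_\ve$ and $\hat A$ on $W_0^{1,2}(\Omega;\R^n)$. We write $Q_\ve(\vp):=Q_\ve(\vp,\vp)$, and similarly for $\hat Q$. Suppose that all $A(x,\cdot)$ are stable. Then \eqref{osc} and \eqref{Aeps} give
\begin{equation}\label{Qlim}
Q_\ve(\vp^\ve,\psi_\ve)\to\hat Q(\vp,\psi)\quad\mbox{if }\vp^\ve\rightharpoonup\vp\mbox{ in }W_0^{1,2}\mbox{ and }\psi\in C_c^\infty.
\end{equation}

(i) Test functions $\vp((x-x_l)/\ve_l)$ give the stability of the blow-up limits and of $A(x,\cdot)$ for $x\notin S$. By continuity the latter holds for all $x\in\overline\Omega$. For $\hat A$ apply \eqref{Qlim} with $\vp^\ve=\psi_\ve$.

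(ii) Let $\rho$ be a common stability constant. We first show that, for small $\ve$,
\begin{equation}\label{Gard2}
Q_\ve(\vp)\ge\frac\rho4\|\nabla\vp\|_{L^2}^2-C\|\vp\|_{L^2}^2.
\end{equation}
Let $\|\nabla\vp\|_{L^2}=1$, and fix a large integer $J$. By Hardy's inequality, one of the shells $\Sigma=\{2^j\ve<\dist(\cdot,S)<2^{j+1}\ve\}$, $J\le j<2J$, satisfies $\int_\Sigma(|\nabla\vp|^2+|\vp/s|^2)dx\le C/J$. Let $\zeta_1$ and $\zeta_2$ be cut-off functions which equal one near $\partial\Omega$ and near $0$, respectively, and which drop to zero across $\Sigma$. Let $m$ be the mean of $\vp$ over the annular component of $\Sigma$ around $0$. Put
$$
\vp_1:=\zeta_1\vp,\qquad\vp_2:=\zeta_2(\vp-m),\qquad\vp_3:=\vp-\vp_1-\vp_2.
$$
At each point outside $\Sigma$, one of the three gradients equals $\nabla\vp$ and the other two vanish. By the choice of $\Sigma$ and Poincar\'e's inequality on the annulus, $\int_\Sigma|\nabla\vp_i|^2dx\le C/J$. Hence
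$$
Q_\ve(\vp)\ge\sum_iQ_\ve(\vp_i)-C/J,\qquad\sum_i\|\nabla\vp_i\|_{L^2}^2\ge1-C/J.
$$

The function $\vp_2$ is supported in $B(0,4^J\ve)$. For small $\ve$, the stability of the blow-up limits at $0$ gives $Q_\ve(\vp_2)\ge\frac\rho2\|\nabla\vp_2\|_{L^2}^2$.

The function $\vp_1$ is supported in $\{s\le4^J\ve\}$. We localize it with a partition $\sum_k\eta_k^2=1$ at the scale $J4^J\ve$. By Poincar\'e's inequality in the strip, the localization error is at most $(C/J)\|\nabla\vp_1\|_{L^2}^2$. For fixed $J$ and $\ve\to0$, the boundary in each patch is flattened by a map whose derivative tends to the identity, and $A_\ve$ is uniformly close to a blow-up limit there. So $Q_\ve(\vp_1)\ge\frac\rho2\|\nabla\vp_1\|_{L^2}^2$ as well.

Finally, $\nabla\vp_3$ is supported in $\{D\ge2^J\ve\}$, and $\|\vp_3-\vp\|_{L^2}\le C4^J\ve$. Hence \eqref{Aeps} and \eqref{Gard} give $Q_\ve(\vp_3)\ge\frac\rho2\|\nabla\vp_3\|_{L^2}^2-C\|\vp\|_{L^2}^2-o(1)$. This proves \eqref{Gard2}.

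Now suppose that (ii) fails. Then, along a sequence $\ve\to0$, there are $\vp^\ve\rightharpoonup\vp$ with $\|\nabla\vp^\ve\|_{L^2}=1$ and $\limsup Q_\ve(\vp^\ve)\le0$. For $\psi\in C_c^\infty$ write
$$
Q_\ve(\vp^\ve)=Q_\ve(\vp^\ve-\psi_\ve)+2Q_\ve(\vp^\ve,\psi_\ve)-Q_\ve(\psi_\ve).
$$
Then \eqref{Qlim} and \eqref{Gard2} give $0\ge-C\|\vp-\psi\|_{L^2}^2+2\hat Q(\vp,\psi)-\hat Q(\psi)$. Letting $\psi\to\vp$ we get $\hat Q(\vp)\le0$, so $\vp=0$. This contradicts \eqref{Gard2}. \qed

\subsection{Continuation with an $\ve$-independent step size}

\begin{lemma}\label{cont}
At a load $t_0$, let $(u_0^{t_0},v^{t_0})$ be stable, and let $u_\ve^{t_0}$ be solutions to \eqref{BVP} with uniformly stable linearizations which satisfy the assumptions of Lemma \ref{rate}. Then there is a neighborhood of $t_0$ in $[0,\infty)$, independent of $\ve$, on which the following holds. The pair $(u_0^{t_0},v^{t_0})$ extends to a smooth branch of stable solutions to \eqref{hom}. For small $\ve$, the solution $u^{t_0}_\ve$ extends to a branch of uniformly stable solutions to \eqref{BVP} with
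\begin{equation}\label{Lip}
\|\nabla u^t_\ve-\nabla U^t_\ve\|\le C,\qquad\|\nabla u_\ve^t-\nabla u_\ve^{t'}\|_\infty\le C|t-t'|.
\end{equation}
\end{lemma}
{\bf Proof } For $(t,\xi)$ near $(t_0,\nabla u_0^{t_0}(x))$, the classical implicit function theorem gives a unique cell solution with mean gradient $\xi$ near $v^{t_0}(x,\cdot)$. Its mean flux $\hat a(t,x,\xi)$ is smooth, and $\partial_\xi\hat a=\hat A^{t_0}(x)$ at the base point. A second application of the classical theorem, in H\"older spaces on $\overline\Omega$, gives the smooth branch $(u_0^t,v^t)$. It is stable near $t_0$.

The fields $A_\ve:=\partial_\xi(a^{t_0}+b^{t_0})(\x,\nabla u_\ve^{t_0})$ satisfy \eqref{Aeps}. Their blow-up limits are non-degenerate by Lemmas \ref{split}(i) and \ref{Liou}. By Lemma \ref{rate}, the function $\vp_0:=u_\ve^{t_0}-U_\ve^{t_0}$ satisfies $\|\nabla\vp_0\|\le C$. By \eqref{P},
$$
h^t(\vp):=F^t_\ve(U^t_\ve+\vp)-P^t_\ve=(a^t+b^t)(\x,\nabla U^t_\ve+\nabla\vp)-a^t(\x,G^t(x,\x))-\ve p_1^t(x,\x).
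$$
The quantity $|\partial_th^t(0)|_x$ is bounded, and it is $O(\ve)$ for $D(x)\ge C\ve$. So \eqref{elem} and the product estimate give $\|\partial_th^t(\vp)\|\le C$ as long as $\|\nabla\vp\|$ is bounded.

Put $\cR^t(\vp):=h^t(\vp_0+\vp)-h^{t_0}(\vp_0)$, and note that $h^{t_0}(\vp_0)$ is divergence free. On ${\cal B}_r$, $r\le1$, we have $\|\cR^t(\vp)-\cR^{t'}(\vp)\|\le C|t-t'|$ and $\cR^{t_0}(0)=0$, and $\cR^t-L_\ve$ has the Lipschitz constant $C(r+|t-t_0|)$. Corollary \ref{ift} gives solutions $u_\ve^t=U^t_\ve+\vp_0+\vp^t$ with $\|\nabla\vp^t-\nabla\vp^{t'}\|\le C|t-t'|$. This implies \eqref{Lip}, and hence uniform stability near $t_0$. \qed

\subsection{(B) implies (A)}

Fix $t_0\in[0,T]$. By Lemma \ref{Liou}, Theorem \ref{main1} applies at the load $t_0$. Its solutions are uniformly stable by Lemma \ref{split}(ii). Lemma \ref{cont} extends them to an interval $I(t_0)$ around $t_0$.

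We shrink $I(t_0)$ so that, for $t\in I(t_0)$ and small $\ve$, both $G_\ve^t$ and the gradient of the local branch are close to $\nabla u_\ve^{t_0}$. Then uniqueness by stability shows that, for each $t\in I(t_0)$ and small $\ve$, the local branch coincides with the solution given by Theorem \ref{main1} at the load $t$. Cover $[0,T]$ by finitely many of these intervals, and join the local branches at finitely many points of the overlaps. The resulting branch starts at zero, because $G^0_\ve=0$. This proves (A) and the second assertion of Theorem \ref{main2}(i).

\subsection{(A) implies (B), and proof of (ii)}

{\it Step 1: Regularity at the scale $\ve$.} By equicontinuity the gradients $\nabla u^t_\ve$ are uniformly bounded. We claim that
\begin{equation}\label{Ck}
\ve^{j-1}\|\nabla^ju^t_\ve\|_\infty\le C_j\quad\mbox{for all }j\ge1,\ t\in[0,T].
\end{equation}
We use the following standard fact. There is $\delta>0$, depending only on the ellipticity constant and on bounds for the data and the gradient, such that a Lipschitz solution is smooth if its gradient oscillates by at most $3\delta$ on all balls of some radius $r_0\ve$. The bounds \eqref{Ck} then hold with constants depending on $r_0$. Indeed, the difference quotients (tangential ones at the flattened boundary) solve linear systems whose coefficients are close to constant elliptic ones. The $W^{1,q}$-estimate with $q=2N$ gives $u\in W^{2,q}$, and Schauder's estimates give the rest.

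Now divide $[0,T]$ into finitely many intervals, independently of $\ve$, on each of which $\nabla u^t_\ve$ varies by at most $\delta$ in $L^\infty$. Starting from $u^0_\ve=0$, we obtain \eqref{Ck} by induction.

{\it Step 2: The cell solutions and the homogenized solution.} Let $I$ be the set of all $T'\in[0,T]$ for which there are stable solutions $(u_0^t,v^t)$ to \eqref{hom}, $0\le t\le T'$, such that $G^t$ is continuous in $t$ in the maximum norm and
\begin{equation}\label{bound}
\sup_{t\le T'}\|\nabla u^t_\ve-\nabla U^t_\ve\|=O(1)\quad\mbox{for }\ve\to0.
\end{equation}
By Lemma \ref{split}(i) we have $0\in I$, and all these solutions are stable with the constant $\rho$ from (A).

Let $t_0:=\sup I$. Every point of $(\Omega\setminus\{0\})\times\T$ is a limit of points $(x_\ve,x_\ve/\ve)$. So \eqref{bound} determines $G^t$, and it yields
$$
\|G^t-G^{t'}\|_\infty\le\sup_\ve\|\nabla u_\ve^t-\nabla u_\ve^{t'}\|_\infty\quad\mbox{for }t,t'<t_0.
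$$
Hence, if $t_0>0$, then $G^t$ converges uniformly to a continuous field $G^{t_0}$ for $t\uparrow t_0$. The limit belongs to a weak solution $(u_0^{t_0},v^{t_0})$ of \eqref{hom} with $u_0^{t_0}\in C^1(\overline\Omega)$ and with stable $A^{t_0}(x,\cdot)$.

This solution is smooth. By the fact recalled in Step 1, each $v^{t_0}(x,\cdot)$ is smooth. By the implicit function theorem and uniqueness by stability, $v^{t_0}(x,\cdot)$ is, locally in $x$, a smooth function of $\nabla u_0^{t_0}(x)$. So $u_0^{t_0}$ is locally a $C^1$-solution to a smooth elliptic system with smooth boundary values, and hence it is smooth.

By equicontinuity, $\nabla u_\ve^{t_0}-G^{t_0}(x,\x)$ vanishes in the bulk, and $\|u_\ve^{t_0}-u_0^{t_0}\|_\infty\to0$. By Lemma \ref{split}(i), the pair $(u_0^{t_0},v^{t_0})$ is stable. Thus Lemma \ref{cont} applies at $t_0$, also if $t_0=0$. By equicontinuity and uniqueness by stability, its branch coincides with the given one on an $\ve$-independent neighborhood of $t_0$ in $[0,T]$. It follows that $t_0=T\in I$.

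Moreover, Lemma \ref{cont} extends the branch beyond $T$. So the set of all $T$ with (A) is an interval which is open in $[0,\infty)$. Together with (i), this proves (ii).

{\it Step 3: The boundary layer and the defect corrector.} Let $z\in[0,1)^N$, and let $x\in\partial\Omega$ satisfy $x\cdot\nu(x)\ne0$. Choose $k_l\in\Z^N$ with $|k_l+z-lx|\le\sqrt N$. By transversality, the ray through $k_l+z$ meets $\partial\Omega$ at points $x_l\to x$. Write $x_l=\ve_l(k_l+z)$, so that $\ve_l\to0$. By \eqref{Ck} and equicontinuity, a subsequence of
$$
y\mapsto\ve_l^{-1}\big(u^t_{\ve_l}-u_0^t\big)(x_l+\ve_ly)-v^t(x_l+\ve_ly,z+y)
$$
converges with all $y$-derivatives, locally uniformly in $(t,y)$. The limit $w^t$ has the following properties:
\begin{itemize}
\item It solves the boundary value problem in \eqref{layer}, and $w^0=0$.
\item Its derivatives are bounded, and $|\nabla w^t(y)|\le C(1+y\cdot\nu(x))^{-\gamma}$ by \eqref{bound}.
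\item Its linearization is stable with constant $\rho$.
\item The map $t\mapsto\nabla w^t\in L^\infty$ has a fixed modulus of continuity.
\end{itemize}
All constants are independent of $(x,z)$. We call a family with these properties a {\it branch at $(x,z)$}. A sequence of branches at points $(x_l,z_l)\to(x,z)$ has a subsequence which converges locally to a branch at $(x,z)$. So, by \eqref{cone}, there is a branch at every point of $\partial\Omega\times\T$.

This branch is unique. Indeed, suppose that two branches agree at $t'$, and let $|t-t'|$ be smaller than a fixed small number. Their difference at $t$ vanishes on $\partial H_x$ and is $O(|y|^{1-\gamma})$. It solves a linear system whose tensor is uniformly close to a stable one, and which tends to $A^t(x,z+y)$ for $y\cdot\nu(x)\to\infty$. By Lemma \ref{Liou} the difference is zero.

Denote the branch by $w^t_{x,z}$. Uniqueness and compactness show that it depends continuously on $(x,z)$, and that $w^t_{x,z+h}=w^t_{x,z}(\cdot+h)$ for $h\perp\nu(x)$. By interpolation, its second and third derivatives decay with any exponent $\kappa<\gamma$. Hence $\om^t(x,z,\tau):=w^t_{x,z}(\tau\nu(x))$ is a stable boundary layer.

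The same limit with $x_l=0$ and $z=0$, normalized by $w^t(0)=0$, is a stable defect corrector whose gradient is continuous in $t$. This proves (B). \qed

\section{Proof of Theorem \ref{main3}}\label{sec3}

The idea is that every period cell contains a switch and an amplifier. The defect turns on one switch. By unique continuation its field cannot be hidden from the neighboring cells, so their switches are turned on as well.

\subsection{The system}

Let $\theta\in C_c^\infty(B(0,1/5))$ satisfy $0\le\theta\le1$, with $\theta=1$ on $B(0,1/10)$. With $y_*:=(1/2,1/2)$ put
$$
\theta_1(y):=\sum_{k\in\Z^2}\theta(y-k),\qquad\theta_2(y):=\theta_1(y-y_*).
$$
Let $\sigma:\R^2\to[0,1]$ be smooth, with $\sigma(p)=0$ for $|p|\le1$, $\sigma(p)=1$ for $|p|\ge6$, and $|\nabla\sigma|\le1/4$. Let $M\ge1$ be a large number, to be fixed below. Choose a smooth function $m:[0,\infty)\to[0,M]$ with $m=0$ near $0$, $m(\tau)=M$ for $\tau\ge1/M$, and $0\le\tau m'(\tau)\le1/4$. Let $J$ be the rotation by a right angle, and let $\xi^1,\xi^2,\xi^3\in\R^2$ be the rows of $\xi$. We define
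\begin{eqnarray*}
a^1(y,\xi)&:=&\xi^1+\theta_1(y)\sigma(\xi^2)e_1,\\
a^2(y,\xi)&:=&\xi^2+\theta_2(y)m(|\xi^1|)J\xi^1,\\
a^3(y,\xi)&:=&\xi^3+\theta_1(y)\sigma(\xi^2)\xi^3/\sqrt{1+|\xi^3|^2},
\end{eqnarray*}
and $b^1:=\theta(y)e_1$, $b^2:=b^3:=0$. Since $Jk\cdot k=0$, we have for $q\in\R^3$ and unit vectors $k\in\R^2$
$$
\partial_\xi a(y,\xi)(q\otimes k):(q\otimes k)\ge|q|^2-\tfrac12|q_1q_2|-\tfrac14|q_2q_3|\ge\tfrac12|q|^2.
$$
The other assertions of (i) are immediate.

For existence, replace $\theta_1(\x)\sigma(\nabla u^2)$ in the first equation by a function $h$ with $0\le h\le1$. Solve the first equation for $u^1$, and then the second one for $u^2$. The map $h\mapsto\theta_1(\x)\sigma(\nabla u^2)$ is continuous in $L^2$. It is also compact, because $u^2$ is harmonic near the support of $\theta_1(\cdot/\ve)$. By Schauder's theorem it has a fixed point.

The supports of $\theta_1$ and $\theta_2$ are disjoint. So each of the first two equations has a source which involves only a harmonic part of the other unknown, and hence $u^1,u^2\in C^\infty(\overline\Omega)$. The third equation is then the Euler equation of a smooth, uniformly convex scalar functional, and it has a smooth solution. Testing the equations shows that every weak solution satisfies
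\begin{equation}\label{energy}
\|\nabla u^1\|_{L^2}+M^{-1}\|\nabla u^2\|_{L^2}+\|\nabla u^3\|_{L^2}\le C.
\end{equation}
Here and below $C$ does not depend on $M$.

\subsection{Propagation from cell to cell}

Let $u$ be a weak solution, and put $h(y):=\theta_1(y)\sigma(\nabla u^2(\ve y))+\theta(y)$. We call $k\in\Z^2$ {\it active} if $h\ge1$ on at least half of $B(k,1/10)$. Because of the defect, $k=0$ is active.

\begin{lemma}\label{prop}
If $M$ is sufficiently large, then the following holds for all $\ve\le1/4$ and all weak solutions. If $k$ is active and $|\ve k|\le1/2$, then the four neighbors of $k$ are active.
\end{lemma}
{\bf Proof } Put $U(y):=u(\ve(k+y))/\ve$ on $B(0,L)$, where $L:=1/(2\ve)$. Write $N_R(f)$ for the quadratic mean of $f$ over $B(0,R)$. If $\nabla\cdot(\nabla Z+f)=0$ in $B(0,L)$, then comparison with harmonic functions gives Campanato's estimate (cf. \cite[Chapter 5]{GM})
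$$
\inf_{p\in\R^2}N_R(\nabla Z-p)\le CN_L(\nabla Z)+C\sup_{R\le R'\le L}(R/R')^{1/2}N_{R'}(f),\qquad2\le R\le L.
$$
We apply it to $U^1$, using \eqref{energy} and $0\le h\le2$. It shows that $\inf_pN_R(\nabla U^1-p)\le C$ for all these $R$. With $\la:=1+N_2(\nabla U^1)$ it follows that $N_R(\nabla U^1)\le C\la+C\ln R$. A second application, to $U^2$, then gives the second of the estimates
\begin{equation}\label{BMO}
\inf_pN_2(\nabla U^1-p)\le C,\qquad\inf_pN_2(\nabla U^2-p)\le CM\la.
\end{equation}

Suppose that the lemma fails for a sequence $M\to\infty$. We may assume that the inactive neighbor is $k+e$ with a fixed $e$. Then $|\nabla U^2|<6$ on at least half of $B(e,1/10)$. Together with \eqref{BMO} this shows that $\nabla U^2/(M\la)$ is bounded in $L^2(Q)$, where $Q:=(-5/4,5/4)^2$. Along a subsequence we have, weakly in $L^2(Q)$,
$$
\nabla U^1/\la\rightharpoonup\nabla Z^1,\qquad\nabla U^2/(M\la)\rightharpoonup\nabla Z^2,\qquad h(k+\cdot)/\la\rightharpoonup h_*\ge0.
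$$
Since $|m(|p|)p/M-p|\le1/M$, the limits satisfy
\begin{equation}\label{limit}
\nabla\cdot(\nabla Z^1+h_*e_1)=0,\qquad\nabla\cdot(\nabla Z^2+\theta_2J\nabla Z^1)=0\quad\mbox{in }Q.
\end{equation}
Let $Q_1$ and $Q_2$ be obtained from $Q$ by removing the closed discs of radius $1/5$ with centers in $\Z^2$ and in $y_*+\Z^2$, respectively. Both sets are connected. The functions $U^i$ and $Z^i$ are harmonic in $Q_i$, so the convergence of the gradients is locally uniform there.

It follows that $\nabla Z^2$ vanishes on a subset of $B(e,1/10)$ of positive measure. By analyticity $Z^2$ is constant on $Q_2$, and we may assume that it is zero there. On $B_*:=B(y_*,1/4)\subset Q_1$ there is a harmonic function $Y$ with $\nabla Y=J\nabla Z^1$. The second flux in \eqref{limit} has compact support in $B_*$ when restricted to this disc, so we may test with $Y$. Since $\int_{B_*}\nabla Z^2\cdot\nabla Y\,dy=0$, we get
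$$
\int_{B_*}\theta_2|\nabla Z^1|^2dy=0.
$$
Hence $Z^1$ is constant on $Q_1$. In the same way, testing the first equation of \eqref{limit} on $B(0,1/4)$ with $y_1$ gives $\int_{B(0,1/4)}h_*\,dy=0$.

If $\la$ stays bounded, this contradicts the assumption that $k$ is active. If $\la\to\infty$, then \eqref{BMO} shows that $\nabla Z^1$ is a constant unit vector. This is impossible, because $Z^1$ is constant on $Q_1$. \qed

\subsection{The macroscopic effect}

Fix $M$ as in Lemma \ref{prop}. By induction, all $k$ with $|\ve k|\le1/2$ are active. So the function $h_\ve(x):=\theta_1(\x)\sigma(\nabla u^2(x))$ equals one on a fixed positive fraction of every period cell in $B(0,1/2)$, except possibly the central one.

Suppose that $u^3\to u_0^3$ in $L^1$ along a sequence of solutions with $\ve\to0$. Testing the third equation with $u^3$ gives
$$
\int_\Omega|\nabla u^3|^2dx+\int_\Omega h_\ve\frac{|\nabla u^3|^2}{\sqrt{1+|\nabla u^3|^2}}\,dx=\int_\Omega u^3dx\longrightarrow\int_\Omega u_0^3\,dx=\int_\Omega|\nabla u_0^3|^2dx.
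$$
By weak lower semicontinuity, the second integral tends to zero, and $\nabla u^3\to\nabla u_0^3=-x/2$ strongly in $L^2$. Hence $\int_\Omega h_\ve|x|^2dx\to0$. This contradicts the lower bound for $h_\ve$, and Theorem \ref{main3} is proved. \qed

\end{document}
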